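# Lagrangian and Bi-Hamiltonian Deformations of the Supersymmetric Dispersionless KdV Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, to all orders, the deformations of the bi-Hamiltonian structure of the supersymmetric dispersionless KdV hierarchy. Three functions of one variable, bound by one algebraic relation, form a complete set of invariants, and we determine exactly which invariants occur. Every deformed hierarchy follows from two action principles, whose common autonomous variational symmetries we find. The derivation also yields the bi-Hamiltonian cohomology in every positive differential degree, for a fermionic as well as a commuting partner field.

*Key words:* dispersionless KdV hierarchy; Lagrangian density; bi-Hamiltonian structure; hereditary operator; variational symmetry

*Mathematics Subject Classification:* 37K10; 37K06; 35A15

## 1 Introduction

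When its third derivative is dropped, the KdV equation turns into the Riemann equation $u_t=uu_x$. The same limit of the supersymmetric KdV-B equation couples $u$ to a fermionic field $v$ and leads to the hierarchy
$$u_t=u^nu_x,\qquad v_t=u^nv_x,\qquad n=0,1,2,\dots.\tag{1.1}$$
Barcelos-Neto, Constandache and Das [1] found its Lagrangian and its odd Poisson brackets. Choudhuri, Talukdar and Das [2] started from the action principle and showed that (1.1) is bi-Hamiltonian with respect to
$$J_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad J_2=uJ_1.\tag{1.2}$$
They also treated the scalar hierarchy and the variational point symmetries of the Riemann equation, and proposed a symmetry analysis of the coupled system.

We ask for all bi-Hamiltonian structures that have (1.2) as their dispersionless limit. By a *deformation* we mean a compatible Hamiltonian pair
$$J_i+\epsilon J_{i,1}+\epsilon^2J_{i,2}+\cdots,\qquad i=1,2.$$
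Here $J_{i,k}$ is a matrix differential operator of the same parity as $J_i$ and of total degree $k$ in $x$-derivatives. Its coefficients are smooth in $u$, which ranges over an open interval $U$, and polynomial in $v$ and in the derivatives of $u$ and $v$. Two deformations are *equivalent* if they are related by a parity-preserving Miura transformation
$$(u,v)\mapsto(u,v)+\epsilon G_1+\epsilon^2G_2+\cdots,\qquad \deg G_k=k.$$

For the scalar hierarchy this problem is solved. The work of Lorenzoni [3], Liu and Zhang [4, 5], Barakat [6] and Carlet, Posthuma and Shadrin [7] shows that deformations are unobstructed and are labelled by one function, the central invariant. The result extends to semisimple pencils of hydrodynamic type [8], and low-order results exist for non-semisimple ones [9]. More recently, generalised Hamiltonian structures of hydrodynamic type were introduced in [10], and Lagrangians for several Hamiltonian pairs of the potential dispersionless KdV equation were given in [11]. These works do not cover (1.2), which is ultralocal and has a double eigenvalue. We know of no earlier classification for it.

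The answer differs from the scalar one. There are nontrivial infinitesimal deformations in every degree $k\ne2$, but only those of degree one can be leading terms of actual deformations. We shall attach to a deformation smooth functions $\gamma,I_0,I_1,\dots$ on $U$ and prove that the first three determine it up to equivalence. A sequence of smooth functions occurs precisely when, at each point of $U$, there is a real number $e$ such that
$$I_j=\gamma\,e^{j+1}(e-\gamma),\qquad j=0,1,2,\dots.\tag{1.3}$$
Thus two functions $\gamma(u)$ and $e(u)$ may be prescribed at will. The structure found in [1, 2] is the case $\gamma=0$.

In Section 2 we construct Lagrangian and Hamiltonian densities for the deformations linear in $v$. In Section 3 we reduce the deformation problem to one without derivatives in $u$ and compute its cohomology. The reduced problem is solved in Section 4. Section 5 deals with variational symmetries, and Section 6 contains our conclusions.

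## 2 Lagrangian and Hamiltonian densities

Although $v$ is fermionic in (1.1), we can treat a commuting $v$ at the same time. Where a double sign appears, the upper one refers to the fermionic case.

We use the standard description of local multivectors (see, e.g., [5]). Let $\phi$ and $\theta$ be conjugate to $u$ and $v$ respectively. The variable $\theta$ is odd, and $\phi$ has the parity opposite to that of $v$. We write $\partial=\partial_x$, $u_s=\partial^su$, and similarly for the other fields. Let $\Omega$ be the algebra of differential polynomials in $u,v,\theta,\phi$ with coefficients in $C^\infty(U)$, and let $\mathcal F=\Omega/\partial\Omega$. There are three gradings:

- the *degree* $k$ counts $x$-derivatives;
- the *order* $p$ counts factors $\theta_s$ and $\phi_s$;
- the *weight* $w$ counts factors $v_s$ and $\phi_s$.

The Schouten bracket is additive in $k$, $p-1$ and $w-1$. For fermionic $v$, odd brackets and even vector fields have odd weight, so the deformation problem involves odd weights only.

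A bivector $P$ acts by $[P,Q]=\int D_PQ$. Here $D_P$ is the odd derivation that commutes with $\partial$ and satisfies
$$D_Pu=\pm\frac{\delta P}{\delta\phi},\qquad D_P\phi=-\frac{\delta P}{\delta u},\qquad D_Pv=\frac{\delta P}{\delta\theta},\qquad D_P\theta=\frac{\delta P}{\delta v},$$
with left derivatives. The operators (1.2) correspond to $P_1=\int\theta\phi$ and $P_2=\int u\theta\phi$, whose derivations we denote by $d$ and $d_2$.

Since $du=\theta$ and $dv=\phi$, the first of these is the de Rham differential. By the Poincaré lemma it is acyclic on $\Omega_k$ for $k\ge1$ and on $\Omega_0/\ker\partial$. Hence
$$H(\mathcal F_k,d)=0,\qquad k\ge1.\tag{2.1}$$
The only property of the coefficient ring needed here is that $\partial/\partial u$ is surjective on it.

By (2.1), a Miura transformation brings the first bracket of any deformation to $P_1$. The remaining transformations are generated by vector fields in $\ker d$. Equivalence classes of deformations are therefore gauge classes of Maurer–Cartan elements of the differential graded Lie algebra $(\ker d,d_2)$, taken in positive degrees. Its cohomology is the bi-Hamiltonian cohomology $BH^p_k$.

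Elements of weight one are the same as evolutionary vector fields in the variables $(u,\theta)$, and their bracket is the commutator. If the second bracket $P$ has weight one, then $D=D_P$ satisfies $Du=N\theta$ for a scalar differential operator $N=u+O(\epsilon)$. Compatibility with $P_1$ means
$$D\theta=-d(N\theta)=-N'[\theta]\theta,$$
where the prime denotes the Fréchet derivative. Equivalently, $P=\pm d\int vN\theta$. The Jacobi identity then reduces to
$$D^2u=N'[N\theta]\theta-N\big(N'[\theta]\theta\big)=0.\tag{2.2}$$
This says that $N$ is hereditary [12]: $L_{NX}N=N\,L_XN$ for all $X$, where $L_XN=N'[X]-[X',N]$.

Put $X_n=N^nu_x$. Since $L_{u_x}N=0$, we get $L_{X_n}N=0$, and the $X_n$ commute. The Lagrangian and Hamiltonian densities
$$\mathcal L_n=v(u_t-X_n),\qquad \mathcal H_n=vX_n\tag{2.3}$$
generate the hierarchy
$$u_t=X_n,\qquad v_t=-(X_n')^*v.\tag{2.4}$$
For $N=u$ these are, up to divergences and a rescaling of time, the densities and equations of [2].

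The functional $\int\mathcal H_n$ corresponds to the derivation $\iota_n$ with $\iota_nu=0$ and $\iota_n\theta=X_n$. The difference $[D,\iota_n]-[d,\iota_{n+1}]$ annihilates $u$ and sends $\theta$ to $-(L_{X_n}N)\theta=0$. Thus (2.4) is bi-Hamiltonian.

There is also a second Lagrangian,
$$\widetilde{\mathcal L}_n=vN(u_t-X_n).\tag{2.5}$$
Variation of $v$ gives $N(u_t-X_n)=0$. When $u_t=X_n$, variation of $u$ gives $N^*\big(v_t+(X_n')^*v\big)=0$, because $L_{X_n}N=0$. So (2.5) yields (2.4) wherever $u\neq0$.

An explicit solution of (2.2) is
$$N=u+\epsilon\,\gamma(u)\,u_x\,(1+\epsilon e\,\partial)^{-1},\tag{2.6}$$
with $\gamma$ an arbitrary function and $e$ a constant. To check this, set $\epsilon=1$ and $\theta=\xi+e\xi_x$. Then
$$Du=u\theta+\gamma u_x\xi,\qquad D\theta=-(\gamma\theta)_x\xi=(1+e\partial)(\gamma\xi\xi_x),$$
so that $D\xi=\gamma\xi\xi_x$. Consequently
$$D^2u=\gamma u_x\xi\theta-u(\gamma\theta)_x\xi+(\gamma u\theta+\gamma^2u_x\xi)_x\,\xi+\gamma^2u_x\xi\xi_x=0.$$
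For constant $\gamma$ and $e\ne0$, the coordinate $\tilde x=\exp(x/\epsilon e)$ turns (2.6) into $u+(\gamma/e)u_{\tilde x}\partial_{\tilde x}^{-1}$. For $e=2\gamma$ this is the familiar recursion operator of the dispersionless KdV equation.

## 3 Bi-Hamiltonian structure

We shall use the Goldman–Millson theorem in the following form [13, Theorem 1.1]. Suppose two differential graded Lie algebras carry an additional positive degree and are complete with respect to it. If a morphism preserves this degree and is a quasi-isomorphism in each degree, then it induces a bijection between gauge classes of Maurer–Cartan elements.

Introduce the parameter $\lambda$ of the pencil, and put $d_\lambda=d_2-\lambda d$ and $z=u-\lambda$. Then
$$d_\lambda z=z\theta,\qquad d_\lambda v=z\phi,\qquad d_\lambda\phi=-\theta\phi,\qquad d_\lambda\theta=0.\tag{3.1}$$
The coefficient ring $R=C^\infty(U)[\lambda]$ has the $z$-adic completion $\hat R=C^\infty(U)[[z]]$. By Taylor expansion, we may regard the coefficients of a series in $\hat R$ as functions of $\lambda$. Let $\hat\Omega$ and $\hat{\mathcal F}$ be the corresponding spaces over $\hat R$.

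Assign to each monomial the integer $m$ equal to the number of factors $z_s$ minus the number of factors $\phi_s$. The bracket is additive in $m$, and $d_\lambda$ preserves $m$. Let $\mathcal W\subset\hat{\mathcal F}$ be the subalgebra with $m=0$. We now show that all three morphisms in
$$(\ker d,d_2)\longrightarrow(\mathcal F[\lambda],d_\lambda)\longrightarrow(\hat{\mathcal F},d_\lambda)\longleftarrow(\mathcal W,d_\lambda)\tag{3.2}$$
are quasi-isomorphisms in each degree $k\ge1$.

For the first morphism the argument is known [5, 6]. Let $\alpha\lambda^J$, with $J\ge1$, be the top term of a $d_\lambda$-cocycle. Then $d\alpha=0$, so $\alpha=d\beta$ by (2.1). Adding $d_\lambda(\lambda^{J-1}\beta)$ lowers $J$, which proves surjectivity on cohomology. The same reduction, applied to a primitive of a $\lambda$-independent cocycle, produces a primitive in $\ker d$. This proves injectivity.

The second morphism is injective, since a functional of positive degree is determined by its variational derivatives. Both its source and its target are $d$-acyclic by (2.1), and hence so is the quotient. Consider the algebra endomorphism $\sigma$ that commutes with $\partial$, fixes $u$ and $v$, and sends $\theta$ to $z\theta$ and $\phi$ to $z\phi$. By (3.1), $\sigma d=d_\lambda\sigma$.

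In order $p$ and degree $k$, the map $\sigma$ is multiplication by $z^p$ plus terms that raise the number of factors $u_s$ with $s\ge1$. That number is at most $k$, and multiplication by $z$ is bijective on $\hat R/R$. Therefore $\sigma$ is bijective on $\hat\Omega/\Omega[\lambda]$, and hence on $\hat{\mathcal F}/\mathcal F[\lambda]$. It follows that this quotient is also $d_\lambda$-acyclic.

For the third morphism, note that $\partial/\partial\theta_0$ commutes with $\partial$. By (3.1), its anticommutator with $d_\lambda$ is multiplication by $m$. All components with $m\ne0$ are thus acyclic. We have obtained the following reduction.

**(A)** *Equivalence classes of deformations of (1.2) correspond bijectively to gauge classes of Maurer–Cartan elements of $\mathcal W$. The same holds when all objects are restricted to weight one.*

The advantage of $\mathcal W$ is that its bracket and differential are linear over functions of $\lambda$. Indeed,
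$$\mathcal W=C^\infty(U)\otimes (W/\partial W),$$
where $W$ is the real span of the monomials in $z_s,v_s,\theta_s,\phi_s$ with $m=0$.

We next compute the cohomology of $W$. The relations (3.1) define the cochain complex of a current superalgebra, as in the setting of the strong Macdonald theorem [14], but a direct calculation suffices here. The components of $W$ with fixed $k$ and $w$ are finite dimensional, so we may work with the graded dual.

A linear form on the span of the $\theta_s$ is given by a test polynomial $f$ through $\theta_s\mapsto f^{(s)}(0)$, and likewise for the other fields. Let $T$ denote the exterior algebra if $v$ is fermionic and the symmetric algebra otherwise. Let $T'$ denote the other of the two. The part of $W$ with $l$ factors $z$ and $l$ factors $\phi$ is dual to
$$T(\mathbb R[c])\otimes{\textstyle\bigwedge}(\mathbb R[a])\otimes E_l,\qquad E_l=S^l(\mathbb R[x])\otimes T'^{\,l}(\mathbb R[y]).$$
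The three factors belong to $v$, $\theta$ and $(z,\phi)$ respectively. The space $E_l$ consists of polynomials in $x_1,\dots,x_l,y_1,\dots,y_l$. It is free of rank one over the ring $C$ of polynomials that are symmetric in the $x_i$ and in the $y_i$ separately.

Split $d_\lambda=d'+d''$, where $d''$ acts only on $v$ and $d'$ acts on the other variables. The transpose of $d'$ is the Koszul differential that replaces a test polynomial $f(a)$ by the factor
$$\chi(f)=\sum_i f(x_i)-\sum_i f(y_i).$$
We have $\chi(1)=0$. The elements $\chi(a),\dots,\chi(a^l)$ form a regular sequence in $C$, because together with the first $l$ power sums of the $y_i$ they generate $C$ freely. The quotient by this sequence is given by the restriction $x_i=y_i=b_i$.

For $n>l$ the element $\chi(a^n)$ vanishes under this restriction. Hence there are $r_{ni}\in C$ such that
$$f_n=a^n-\sum_{i=1}^l r_{ni}a^i\qquad\text{satisfies}\qquad\chi(f_n)=0,$$
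with $\chi$ extended $C$-linearly. In the basis $1,a,\dots,a^l,f_{l+1},\dots$, the complex is the Koszul complex of the regular sequence tensored with the exterior algebra on the cycles $1,f_{l+1},f_{l+2},\dots$. Restriction to $x=y=b$ is therefore injective on homology.

To identify its image, differentiate $\chi(f_n)=0$ with respect to $x_i$ and then restrict. The restricted polynomial $\bar f_n$ satisfies $\bar f_n'(b_i)=0$. Since $\bar f_n$ is monic of degree $n$, the derivatives $\bar f_n'$ form a basis of the multiples of $\prod_i(a-b_i)$ over the symmetric polynomials in the $b_i$.

Now replace each test polynomial $f(a)$ by the pair $(f(0),f')$, whose entries test $\theta_0$ and the derivatives of $\theta_1$ respectively. The first entry contributes a tensor factor dual to $\bigwedge(\theta_0)$. The rest of the $d'$-homology is $T(\mathbb R[c])$ tensored with the polynomials in $a_1,\dots,a_j,b_1,\dots,b_l$ that are skew in the $a$'s, of type $T'$ in the $b$'s, and divisible by $\prod_{i,i'}(a_i-b_{i'})$.

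Let $A_j$ be the ring of symmetric polynomials in $a_1,\dots,a_j$. Let $\Delta$ be their Vandermonde determinant, and let $\pi(c)=\prod_i(c-a_i)$. Summing over $l$ at fixed $j$, we can write this space as
$$\Delta\cdot T_{A_j}\big(A_j[c]\big)\otimes_{A_j}T'_{A_j}\big(\pi A_j[c]\big).\tag{3.3}$$

The restriction $x=y=b$ is the transpose of the substitution $\psi_s=\partial^s(z\phi)$, and $d''v_s=\psi_s$. Thus $d''$ induces on (3.3) the Koszul differential of the inclusion $\pi A_j[c]\subset A_j[c]$. This submodule is a free direct summand, with complementary basis $1,c,\dots,c^{j-1}$. The homology of (3.3) is consequently concentrated at $l=0$, where it equals
$$\Delta\cdot T_{A_j}\big(A_j[c]/\pi\big).\tag{3.4}$$
The spectral sequence of the double complex therefore degenerates.

Let $q$ record the degree and $\zeta$ the weight. Each of the $j$ variables $\theta_1$ has degree one, so the Poincaré series of (3.4) is
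$$h_j=q^{j(j+1)/2}\prod_{i=1}^{j}\frac{(1\pm\zeta q^{i-1})^{\pm1}}{1-q^i},\qquad h_0=1.\tag{3.5}$$
Including the factor $\theta_0$, we find that $H^p(W)$ has series $h_p+h_{p-1}$ for $p\ge1$, while $H^0(W)=\mathbb R$.

Because the homology sits at $l=0$, setting $z=\phi=0$ embeds $H(W)$ in the polynomial algebra in $v_s,\theta_s$. Hence $\partial$ is injective on $H(W)/\mathbb R$. The long exact sequence then gives $H(W/\partial W)=H(W)/\partial H(W)$, and (3.2) leads to the following result.

**(B)** *Let $k\ge1$. Then $BH^0_k=0$. For $p\ge1$, the part of $BH^p_k$ of weight $w$ is a free $C^\infty(U)$-module whose rank is the coefficient of $q^k\zeta^w$ in $(1-q)(h_p+h_{p-1})$.*

For fermionic $v$ the odd-weight parts of these series are
$$p=1:\quad \zeta q,\qquad\qquad p=2:\quad \zeta\,(q+q^3+q^4+q^5+\cdots).\tag{3.6}$$

## 4 Classification of deformations

Let $v$ be fermionic, and let the first bracket be $P_1$. Write the second bracket as $P'+P''$, where $P'$ has weight one and $P''$ has weights at least three. Then $P'$ is a deformation by itself.

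The term of $P''$ of lowest degree is a cocycle, and by (3.6) it is exact. It can be removed by a transformation generated in weights at least three, which leaves $P'$ unchanged. By iteration we remove $P''$ entirely. Moreover, the weights at least three form an ideal, so any equivalence projects to an equivalence of weight one. It is therefore enough to classify deformations of weight one, and the following calculation applies to them for either parity of $v$.

By (A), we must find the odd vector fields $D$ with $D^2=0$ for which $Dz$ is bilinear in $z$ and $\theta$, and $D\theta$ is quadratic in $\theta$. We set $\epsilon=1$, since its power is fixed by the degree. In terms of symbols,
$$Dz=M(b,a)\,\theta z,\qquad D\theta=\tfrac12B(b,c)\,\theta\theta.$$
Here $a$ stands for $\partial$ acting on $z$, while $b$ and $c$ stand for $\partial$ acting on the factors $\theta$. Both $M$ and $B$ are formal power series with coefficients smooth in $\lambda$. The series $B$ is skew, and $M(0,0)=1$.

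The equation $D^2z=0$ reads
$$B(b,c)\,M(b+c,a)=M(b,a+c)\,M(c,a)-M(c,a+b)\,M(b,a).\tag{4.1}$$
It determines $B$ from $M$. It also implies $D^2\theta=0$, as one sees from $D^2(Dz)=0$ and the invertibility of $M$. The gauge transformations are
$$M(b,a)\mapsto M(b,a)\,\frac{g(b)\,h(a)}{h(a+b)},\qquad g(0)=h(0)=1.\tag{4.2}$$
One solution of (4.1) is
$$M=1+\gamma a+eb,\qquad B=\gamma(c-b).\tag{4.3}$$
It describes the familiar tensor density modules of the Witt algebra, which also underlie the classification of graded left-symmetric structures on that algebra [15]. We shall prove that there are no other solutions up to (4.2).

First we fix the gauge. A choice of $g$ gives $M(b,0)=1$, and the transformations preserving this condition have $g=h=\exp\ell$. They add $\ell'(0)-\ell'(a)$ to $\partial_b\log M(0,a)$, which already vanishes at $a=0$. We can thus impose
$$M(b,0)=1,\qquad \partial_bM(0,a)=0.\tag{4.4}$$
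The residual freedom, a linear $\ell$, acts trivially. Every gauge class has exactly one representative satisfying (4.4), and this normalization preserves smoothness in $\lambda$.

Setting $a=0$ in (4.1) gives $B(b,c)=M(b,c)-M(c,b)$. Setting $b=0$ then shows that $M(0,a)-1$ is additive, so
$$M(0,a)=1+\gamma a.$$
Differentiating (4.1) with respect to $b$ at $b=0$, we get
$$(1+\gamma a)\,\partial_aM(c,a)+\gamma c\,\partial_cM(c,a)=r(c)\,M(c,a),\tag{4.5}$$
where $r(c)=\partial_aM(c,0)=\gamma+O(c^2)$. Together with $M(c,0)=1$, this equation expresses each coefficient of $M$ as a polynomial in the coefficients of $r$. We define the invariants $I_j$ by
$$(1+\gamma c)\big(r(c)-\gamma\big)=\sum_{j\ge0}(-1)^jI_j\,c^{\,j+2}.\tag{4.6}$$
It remains to find the admissible $r$ at a fixed value of $\lambda$.

Suppose first that $\gamma=0$. Then $M(b,a)=\exp(a\,r(b))$, and (4.1) becomes
$$\big[\exp(c\,r(b))-\exp(b\,r(c))\big]\,\big[\exp(a\,r(b)+a\,r(c))-\exp(a\,r(b+c))\big]=0.$$
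The vanishing of either factor forces $r$ to be linear. Hence $r=0$ and $M=1$.

Suppose now that $\gamma\ne0$, and rescale $a,b,c$ so that $\gamma=1$. Define
$$F(t)=1+f_2t^2+f_3t^3+\cdots\qquad\text{by}\qquad r(t)=1-tF'(t)/F(t).$$
The solution of (4.5) is $M(b,a)=A\,F(b/A)/F(b)$, where $A=1+a$.

Apply (4.2) with $g=F$ and $h=1$. The new symbol $AF(b/A)$ is homogeneous of degree one in $(A,b)$. By (4.1), the new $B$ is homogeneous of degree one in $(A,b,c)$. Since it does not depend on $A$, it is linear, and so $B=c-b$. At $a=0$ and $c=t$, equation (4.1) now reads
$$(t-b)F(t+b)=(1+t)F\Big(\frac b{1+t}\Big)F(t)-(1+b)F\Big(\frac t{1+b}\Big)F(b).$$
We use the expansion
$$(1+b)F\Big(\frac t{1+b}\Big)=F+b(F-tF')+\tfrac12b^2t^2F''-\tfrac16b^3(3t^2F''+t^3F''')+\cdots.$$
The coefficients of $b^2$ and $b^3$ give
$$t(1+t)F''-2F'+\frac{2f_2t}{1+t}F=0,\tag{4.7}$$
$$\tfrac16t(t^2-1)F'''+\tfrac12(1+t^2)F''+f_2(tF'-F)-f_3\frac{t(2+t)}{(1+t)^2}F=0.\tag{4.8}$$
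From (4.7) we obtain
$$F'''=\frac{2-4t-2f_2t^2}{t^2(1+t)^2}\,F'+\frac{4f_2(t-1)}{t(1+t)^3}\,F.$$
Substitute this and (4.7) into (4.8), and cancel the common factor $2+t$. The result is
$$y:=\frac{F'}{F}=\frac{t(\alpha+\beta t)}{(1+t)(1+t+\alpha t^2)},\qquad \alpha=2f_2,\quad\beta=4f_2+3f_3.\tag{4.9}$$

Equation (4.7) is therefore an identity between rational functions,
$$t(1+t)(y'+y^2)-2y+\frac{\alpha t}{1+t}=0,$$
in which we may let $t\to\infty$. If $\alpha=0$, the leading term is $\beta^2t^2$, so $\beta=0$ and $y=0$. If $\alpha\ne0$, put $\nu=\beta/\alpha$. Then $y=\nu/t+O(t^{-2})$, and the limit gives $\alpha=\nu(1-\nu)$. In both cases there is a real $e$ (namely $e=0$ or $e=1-\nu$) with
$$y=\frac{e(1-e)t}{(1+t)(1+et)},\qquad F=\frac{1+et}{(1+t)^e}.$$
For this $F$ we have
$$AF(b/A)=(1+a+eb)\,\frac{(1+a)^e}{(1+a+b)^e},$$
which is gauge equivalent to (4.3). Undoing the rescaling, we arrive at
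$$r(c)=\gamma+\frac{\gamma e(e-\gamma)\,c^2}{(1+\gamma c)(1+ec)}.\tag{4.10}$$
This formula also covers $\gamma=0$, and by (4.6) it is the same as (1.3).

Conversely, take smooth functions $\gamma,I_0,I_1,\dots$ that satisfy (1.3) at every point. The number $e$ need not depend smoothly on the point. Equations (4.6) and (4.5) define a series $M$ whose coefficients are smooth in $\lambda$. At each $\lambda$ it is the normalized form of (4.3), so it solves (4.1). By (A), it comes from a deformation.

Finally, (1.3) shows that $I_j=I_0(I_1/I_0)^j$ where $I_0\ne0$, and that all $I_j$ vanish where $I_0=0$. This completes the proof of our main result.

**(C)** *Let $v$ be fermionic.*

1. *Every deformation of (1.2) is equivalent to one defined by a hereditary operator $N$. Its hierarchy (2.4) follows from the Lagrangian (2.3) and, where $u\ne0$, from (2.5).*
2. *Two deformations are equivalent if and only if they have the same $\gamma$, $I_0$ and $I_1$. These functions satisfy $I_0^3=\gamma I_1(I_1-\gamma I_0)$.*
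3. *A sequence of smooth functions $\gamma,I_0,I_1,\dots$ belongs to a deformation if and only if (1.3) holds at each point of $U$ for some real $e$. In particular, every pair of smooth functions $\gamma(u),e(u)$ defines a deformation.*

*For commuting $v$, the same statements hold for deformations and transformations of weight one.*

The invariants can be read off directly from $N$. Suppose that $N-u$ does not vanish on constant $u$, and let $\epsilon^kn(u)\partial^k$ be its lowest term there. Then (2.2) gives $n\,\theta_k\theta=0$, a contradiction. Hence
$$N=u+\sum_{k\ge1}\epsilon^k\sum_{s=1}^kn_{k,s}(u)\,u_s\,\partial^{k-s}+(\text{terms nonlinear in the derivatives of }u).$$
The image of this deformation in $\hat{\mathcal F}$ has only components with $m\ge0$. Those with $m>0$ form an acyclic ideal in that part and can be removed degree by degree, just as $P''$ was removed above. What remains is
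$$M(b,a)=1+\sum_{k,s} n_{k,s}(\lambda)\,a^sb^{k-s}.$$
This is the linearization of $N$ at the point where it equals $\lambda$. The idea of studying such linearizations comes from the finite-dimensional theory of Nijenhuis operators [16].

The normalization (4.4) gives $r(c)=\partial_aM(c,0)-\partial_bM(0,c)/(1+\gamma c)$, and therefore
$$\gamma=n_{1,1},\qquad I_j=(-1)^j\big(n_{j+3,1}+\gamma\,n_{j+2,1}-n_{j+3,j+2}\big).\tag{4.11}$$
For the operator (2.6), these formulas return (1.3).

By (4.11), a deformation is determined up to equivalence by its terms through $\epsilon^4$. The last invariant cannot be dropped, because replacing $e$ by $\gamma-e$ keeps $\gamma$ and $I_0$ but in general changes $I_1$. A deformation with $\gamma\equiv0$ is trivial. Thus no nonzero class of degree $k\ge3$ in (3.6) is the leading term of a deformation.

For commuting $v$, no finite order determines a general deformation. For odd $k$, put $Q=\int\kappa(u)\,\theta\theta_k$. Then $dQ=d_2Q=0$ since $\theta^2=0$, and $[Q,Q]=0$ since $Q$ has weight zero. So $(P_1,P_2+\epsilon^kQ)$ is a deformation. Setting $z=\phi=0$ annihilates all $d_\lambda$-coboundaries but sends $Q$ to $\kappa(\lambda)\int\theta\theta_k$. The deformation is therefore nontrivial whenever $\kappa\not\equiv0$.

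## 5 Variational symmetries

We return to fermionic $v$ and fix a hereditary operator $N$. We look for the even evolutionary vector fields
$$Y=\sum_{k\ge0}\epsilon^kY_k,\qquad \deg Y_k=k,$$
that leave both (2.3) and (2.5) invariant up to a divergence. They may be of any order, but they do not depend explicitly on $x$ or $t$.

For a polynomial $f$, the operator $f(N)$ is the residue of $f(\mu)(\mu-N)^{-1}$ at $\mu=u$. Each coefficient of the $\epsilon$-expansion of this resolvent is polynomial in $(\mu-u)^{-1}$. Each coefficient of $f(N)$ therefore involves finitely many derivatives of $f$, and this defines $f(N)$ for every smooth $f$.

Put $X_f=f(N)u_x$. The identities $L_{X_f}N=0$ and $[X_f,X_g]=0$ hold for polynomials by Section 2. At each power of $\epsilon$ they involve finite jets of $f$ and $g$, so they hold for all smooth functions. Consider the flow
$$u_\tau=X_f,\qquad v_\tau=-(X_f')^*v.\tag{5.1}$$
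Up to divergences, it changes $\mathcal L_n$ and $\widetilde{\mathcal L}_n$ by
$$v\big(X_f'X_n-X_n'X_f\big)\qquad\text{and}\qquad v(L_{X_f}N)(u_t-X_n)+vN\big(X_f'X_n-X_n'X_f\big)$$
respectively. Both expressions vanish. The conserved density that Noether's theorem attaches to (5.1) through $\mathcal L_n$ is $vX_f$.

Conversely, let $Y$ be a variational symmetry of both Lagrangians. The terms linear in time derivatives must be invariant separately, up to divergences. Taking their Euler–Lagrange expressions, we see that $Y$ preserves the two-forms $d\int v\theta$ and $d\int vN\theta$. Hence it preserves both brackets, and its leading term $Y_k$ preserves $P_1$ and $P_2$.

If $k=0$, this term has the form $u_\tau=\alpha(u)$, $v_\tau=\beta(u)v$. Invariance of the recursion operator $u$ gives $\alpha=0$, and invariance of $P_1$ then gives $\beta=0$.

If $k\ge1$, then $Y_k$ lies in $BH^1_k$, where there are no coboundaries. By (3.6) we must have $k=1$, and this group has rank one. The flow $u_\tau=f(u)u_x$, $v_\tau=f(u)v_x$ restricts at $z=\phi=0$ to $f(\lambda)\int v_x\theta$, up to sign. Such flows therefore exhaust the group. After subtracting $\epsilon$ times the corresponding flow (5.1) from $Y$, no possible leading term remains.

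**(D)** *For every deformation and every $n$, the even autonomous variational symmetries common to $\mathcal L_n$ and $\widetilde{\mathcal L}_n$ are, apart from the overall factor $\epsilon$, exactly the flows (5.1) with $f\in C^\infty(U)$. They commute with each other and have the conserved densities $v\,f(N)u_x$.*

For $N=u$ this applies to the coupled system of [2].

## 6 Conclusion

We have placed the Lagrangian and bi-Hamiltonian structure of the supersymmetric dispersionless KdV hierarchy in the complete family of its deformations. The family contains two arbitrary functions, and its members are distinguished by three invariants that appear at orders $\epsilon$, $\epsilon^3$ and $\epsilon^4$. Each member has two Lagrangians, and we have found all their common even autonomous variational symmetries.

The deformations are formal series in $\epsilon$, as in the scalar theory. We have the closed expression (2.6) only for constant $e$. For commuting $v$ we have obtained the reduction (A), the cohomology (B) and the classification in weight one, but we have not solved the reduced equations for arbitrary dependence on $v$. It would be of interest to do so, and to find a closed form of $N$ for variable $e$.
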